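\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\unif}{\mathbf{e}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Uniformity in Manin--Mumford with isogenies}
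\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G18, 11G50, 14K02}

\begin{abstract}
Let $X$ be a subvariety of the $n$-th fibered power of the Legendre family and let $E$ be a complex elliptic curve. By work of Habegger and Pila, the torsion points of $X$ in fibers isogenous to $E$ lie on finitely many torsion cosets contained in $X$. We show that the number of cosets is bounded in terms of $n$ and $\deg X$ alone. In particular the bound does not depend on $E$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y=\mathbb{A}^1\setminus\{0,1\}$ and let $\cE\to Y$ be the Legendre family, with fibers
\[
E_\lambda\colon\quad y^2=x(x-1)(x-\lambda).
\]
We write $\pi\colon\cE^n\to Y$ for its $n$-th fibered power. Subvarieties are closed, possibly reducible, and defined over $\CC$ unless stated otherwise. The degree of a subvariety is the sum of the degrees of its components under the Segre embedding of $\PP^1\times(\PP^2)^n$.

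A \textit{horizontal torsion coset} is an irreducible component of the kernel of a homomorphism $\cE^n\to\cE^m$ given by an integer matrix. A \textit{vertical torsion coset} is the translate of an abelian subvariety of a fiber $E_\lambda^n$ by a torsion point. For a complex elliptic curve $E$, let $\Sigma_E\subseteq\cE^n(\CC)$ be the set of torsion points of all $E_\lambda^n$ with $E_\lambda$ isogenous to $E$.

For any subvariety $X$ of $\cE^n$, the Zariski closure of $X\cap\Sigma_E$ is a finite union of horizontal and vertical torsion cosets. This was proved by Habegger \cite{Hab} for $E$ defined over $\overline{\QQ}$ and by Pila \cite{Pila} in general. It is a case of a conjecture of Zannier, itself a part of Pink's conjecture on generalized Hecke orbits \cite{Pink}; see also \cite{GaoAPZ}. The corresponding uniformity problem is the following.

\begin{question}\label{Question}
Is the number of these cosets bounded in terms of $n$ and $\deg X$ only?
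\end{question}

Inside a single fiber the answer is yes. This is a case of the uniform Manin--Mumford theorem of Gao--Ge--K\"uhne \cite{GGK}, which extends the results of Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuehne} for curves. So the problem is to count fibers.

\subsection{Exceptional fibers}
Following Dill \cite{Dill}, we call $\lambda\in Y(\CC)$ \textit{exceptional} for $X$ if $X$ contains a torsion point above $\lambda$ that lies on no horizontal torsion coset contained in $X$. An \textit{isogeny class} is the set of all $\lambda$ such that $E_\lambda$ is isogenous to a given elliptic curve.

There can be infinitely many exceptional parameters. Indeed, a hypersurface is expected to meet the torsion curves, and it is outside the range of the relative Manin--Mumford theorem \cite{GH}.

If $X$ and $E$ are defined over a number field $K$, then \cite[Theorem~1.5]{Dill} gives an effective bound for the exceptional parameters in the isogeny class of $E$. It involves $n$, $\deg X$, $[K:\QQ]$, and the Faltings height of $E$. Dill goes on to raise the problem of bounding their number independently of the field of definition of $X$. He observes that \cite{Pila} and Scanlon's automatic uniformity \cite{Scanlon} should give a bound in terms of $n$, $\deg X$, and $E$. For subvarieties of a power of the $j$-line, Freitag--Scanlon \cite{FS} obtained bounds that do not depend on the isogeny class, provided that the class is transcendental.

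\subsection{Main result}
We prove a bound that is independent of $E$ and of all fields of definition.

\begin{theorem}\label{MainThm}
For all integers $n,d\ge1$ there is a constant $c(n,d)$ such that the following holds. If $X$ is a subvariety of $\cE^n$ of degree at most $d$, then every isogeny class contains at most $c(n,d)$ parameters that are exceptional for $X$.
\end{theorem}

This answers Question~\ref{Question}.

\begin{corollary}\label{MainCor}
Let $X$ be a subvariety of $\cE^n$ of degree at most $d$ and let $E$ be a complex elliptic curve. Then the Zariski closure of $X\cap\Sigma_E$ is a union of at most $c'(n,d)$ horizontal and vertical torsion cosets, where $c'(n,d)$ depends only on $n$ and $d$.
\end{corollary}

Our constants are not effective. We treat torsion points only, and make no claim about isogeny orbits of groups of positive rank.

Let us outline the proof. As in \cite{Scanlon,DGH}, we study many points at once. After the reductions of \S\ref{SecReduction} we are given $M$ torsion points of $X$ in general position, above isogenous parameters $\lambda_1,\ldots,\lambda_M$. In \S\ref{SecGerms} and \S\ref{SecCounting} we follow the Pila--Zannier strategy, in the form developed by Habegger--Pila \cite{HP16}, to show that this tuple has a small Galois orbit. For fixed $E$, the known isogeny and torsion estimates would now finish the proof. For varying $E$ they only show that the $\lambda_i$ have very large height.

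We rule this out in \S\ref{SecHeights} by locating the \textit{poles} of $\lambda_i$, \textit{i.e.}, the places where $\lambda_i$ is large. On the one hand, about half of the height of each $\lambda_i$ has to come from the places where an equation for $X$ degenerates. This is Proposition~\ref{PropPoles}, whose proof uses the Fourier averaging of local heights of Hindry--Silverman \cite{HS}. On the other hand, three isogenous parameters that are far apart have almost no poles in common. Here we need an isogeny estimate for three curves, which we derive from the period theorem of Gaudron--R\'emond \cite{GR}. The two statements are incompatible for large $M$. Playing estimates at the cusps against isogeny estimates is an idea familiar from the work of Bilu--Parent \cite{BP}.

\section{Reduction to isolated torsion points}\label{SecReduction}

\subsection{Basic setup}
We allow $n=0$, with $\cE^0=Y$. In this section, \textit{bounded} means bounded in terms of $n$ and $d$. For $P=(Q_1,\ldots,Q_n)\in E_\lambda^n$ and $a\in\ZZ^n$ we put $a\cdot P=\sum a_kQ_k$ and $|a|=\max|a_k|$.

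By a \textit{form} we mean a form of multidegree $(d,\ldots,d)$ on $\PP^1\times(\PP^2)^n$. Let $\nu$ be the dimension of the space of forms. A subvariety of $\cE^n$ is \textit{of type $d$} if it is the zero set of a $\nu$-tuple of forms. Subvarieties of degree at most $d$ are of type $d$, and subvarieties of type $d$ have bounded degree. The latter are the fibers of a family $\cX\subseteq\mathbb{A}^{\nu^2}\times\cE^n$ defined over $\QQ$.

Let $E$ be an elliptic curve over an algebraically closed field of characteristic $0$, and let $Z\subseteq E^n$ have bounded degree. A \textit{coset} is a translate of an abelian subvariety. We use three known facts.
\begin{enumerate}
\item[(F1)] The torsion points of $Z$ lie on a bounded number of torsion cosets contained in $Z$; see \cite[Theorem~1.1]{GGK}.
\item[(F2)] The maximal cosets contained in $Z$ have bounded degree; see \cite[Theorem~1]{Bog}.
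\item[(F3)] An abelian subvariety of $E^n$ of bounded degree is the identity component of the kernel of a matrix over $\End(E)$ whose entries have bounded degree. This follows from the theory of norm-endomorphisms \cite[\S5.3]{BL}.
\end{enumerate}

The next lemma is also known, \textit{cf.} \cite[Theorem~1.5]{Dill}.

\begin{lemma}\label{LemList}
There is a finite set $\cS$ of horizontal torsion cosets, depending only on $n$ and $d$, with the following property. If $X$ is of type $d$ and $S\subseteq X$ is a horizontal torsion coset, then $S\subseteq S'\subseteq X$ for some $S'\in\cS$.
\end{lemma}

\begin{proof}
A component of the geometric generic fiber of $S$ lies in a maximal torsion coset $t+B$ of the geometric generic fiber of $X$. The generic Legendre curve has endomorphism ring $\ZZ$. So (F2) and (F3) leave finitely many possibilities for $B$, all defined over $\CC(\lambda)$. By (F1) the coset $t+B$ has a bounded number of conjugates over $\CC(\lambda)$. As the monodromy group of $\cE\to Y$ has finite index in $\mathrm{SL}_2(\ZZ)$, the order of $t$ modulo $B$ is bounded. We take for $S'$ the Zariski closure of the image of $t+B$ in $\cE^n$.
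\end{proof}

A point of $X$ is called \textit{isolated} if it lies neither on a horizontal torsion coset contained in $X$, nor on a positive dimensional coset of a fiber contained in $X$. Let $X^\circ$ be the set of isolated points. If $X'\subseteq X$, then $X^\circ\cap X'\subseteq(X')^\circ$.

\begin{lemma}\label{LemClosed}
The sets $X\setminus X^\circ$, for $X$ of type $d$, are the fibers of a Zariski closed subset of $\cX$ defined over $\QQ$. In particular they are closed and have bounded degree.
\end{lemma}

\begin{proof}
The condition that $P\in S\subseteq X$ for some $S\in\cS$ is closed in $(X,P)$. Next, consider the triples $(X,P,Q)$ with $\pi(P)=\pi(Q)$ and $P+kQ\in X$ for all $k\in\ZZ$. They form a variety that is proper over $\cX$. If $P$ lies on a positive dimensional coset in $X$, then the fiber above $(X,P)$ has positive dimension. Conversely, a positive dimensional fiber contains a non-torsion point $Q$, and the Zariski closure of $P+\ZZ Q$ then contains such a coset. So this condition is closed as well. The union of the two closed sets is stable under $\mathrm{Aut}(\CC)$, hence defined over $\QQ$.
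\end{proof}

\subsection{The key statement}
The rest of the paper is devoted to the following theorem.

\begin{theorem}\label{ThmIsolated}
Let $X\subseteq\cE^n$ have degree at most $d$ and let $I$ be an isogeny class. Then the number of $\lambda\in I$ such that $X^\circ$ contains a torsion point above $\lambda$ is bounded in terms of $n$ and $d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{MainThm} and Corollary~\ref{MainCor}, assuming Theorem~\ref{ThmIsolated}]
Let $P\in X$ be a torsion point above $\lambda$ that lies on no horizontal torsion coset contained in $X$. Let $P+B$ be a maximal coset in $X\cap E_\lambda^n$. We apply (F2) and (F3). Only finitely many $E_\lambda$ have an endomorphism of bounded degree that is not an integer, and we discard these. Then $B$ is the fiber of the kernel of one of finitely many surjective homomorphisms $p\colon\cE^n\to\cE^m$ with connected fibers.

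The set $X_p=\{Q\in\cE^m : p^{-1}(Q)\subseteq X\}$ is closed and has bounded degree. The torsion point $p(P)$ lies in $X_p^\circ$, by the maximality of $B$ and the hypothesis on $P$. So Theorem~\ref{MainThm} follows from Theorem~\ref{ThmIsolated} applied to each $X_p$.

Every point of $X\cap\Sigma_E$ lies on a member of $\cS$ contained in $X$, or above an exceptional parameter. The set $\Sigma_E$ meets every horizontal torsion coset in a Zariski dense subset. So the corollary follows from the theorem and (F1).
\end{proof}

\section{Isolated points over fields of germs}\label{SecGerms}

Let $\unif\colon\HH\times\CC^n\to\cE^n(\CC)$ be the usual uniformization. It lies above the modular function $\lambda(\tau)$, it identifies $E_{\lambda(\tau)}$ with $\CC/(\ZZ+\tau\ZZ)$, and it is locally biholomorphic.

Let $\cM$ be the field of germs of meromorphic functions of a variable $t$ at a point, with derivation $\partial=d/dt$. Let $\cK$ be an algebraic closure of $\cM$. As an abstract field $\cK$ is isomorphic to $\CC$, so Lemma~\ref{LemClosed} holds over $\cK$ with the same closed set. A \textit{germ} is a point $P=\unif(\tau,z)\in\cE^n(\cM)$, where $(\tau,z)$ is a holomorphic germ with values in $\HH\times\CC^n$.

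\subsection{A consequence of Ax--Schanuel}
Let $P_i=\unif(\tau_i,z_i)$, for $1\le i\le m$, be germs and put $\lambda_i=\pi(P_i)$. We sort the curves $E_{\lambda_i}$ into isogeny classes over $\cK$. A class is \textit{constant} if its parameters lie in $\CC$. Choose a curve $E$ in each class, and map to $E$ by isogenies all coordinates of all $P_i$ in this class. The \textit{rank} of the class is the dimension over $\End(E)\otimes\QQ$ of the span of these images. The span is taken in $E(\cK)\otimes\QQ$ for a non-constant class, and in $(E(\cK)/E(\CC))\otimes\QQ$ for a constant class. We define
\[
w(P_1,\ldots,P_m)=(\text{number of non-constant classes})+(\text{sum of all ranks}).
\]
It vanishes if and only if all $P_i$ are constant.

The number $w$ is the dimension of the smallest weakly special subvariety containing the image of $(P_1,\ldots,P_m)$ in the universal abelian variety of relative dimension $mn$; see \cite[Proposition~1.1]{GaoAPZ}. So Gao's mixed Ax--Schanuel theorem \cite[Theorem~1.1]{GaoAS} gives
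\begin{equation}\label{EqAS}
\trdeg_\CC\CC(\tau_i,z_i,P_i : 1\le i\le m)\ge w+1\qquad\text{if }w>0 .
\end{equation}

\begin{lemma}\label{LemAS}
Let $\rho\ge 1$ and let $k\subseteq\cK$ be an algebraically closed extension of $\CC$ of transcendence degree at most $\rho$. Let $X\subseteq\cE^n$ be defined over $k$. Let $P_i=\unif(\tau_i,z_i)$ be germs in $X^\circ$ with $\tau_i\in k$ and $z_i\in k^n$. Then
\[
w(P_1,\ldots,P_m)\le(\rho-1)(n+1).
\]
\end{lemma}

\begin{proof}
Let $k_i$ be the algebraic closure of $k(P_1,\ldots,P_i)$. Put $r_i=\trdeg_kk_i$ and $w_i=w(P_1,\ldots,P_i)$. The linear relations between $P_i$ and its predecessors show that $P_i$ lies on an irreducible variety $W_i$ defined over $k_{i-1}$, of dimension $w_i-w_{i-1}\le n+1$. It is a horizontal torsion coset if $\lambda_i$ belongs to a new non-constant class. Otherwise $\lambda_i\in k_{i-1}$ and $W_i$ is a coset in the fiber above $\lambda_i$.

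Thus $r_i-r_{i-1}\le w_i-w_{i-1}$. In the case of equality, $P_i$ is generic in $W_i$ over $k_{i-1}$, and so $W_i\subseteq X$. As $P_i$ is isolated, this forces $\dim W_i=0$. Hence $w_i-r_i$ increases whenever $w_i$ does. If $w_m>0$, then $w_m-r_m\le\rho-1$ by \eqref{EqAS}. So $w_i$ increases at most $\rho-1$ times.
\end{proof}

\subsection{The number of non-constant germs}
Next we use differential algebra, in the spirit of \cite{FS}.

\begin{lemma}\label{LemGerms}
For all $n,d,w_0$ there is $m_0$ with the following property. Let $X$ be of type $d$ and defined over $\cM$. Let $P_1,\ldots,P_m$ be non-constant germs in $X^\circ$ above distinct parameters, with $w(P_1,\ldots,P_m)\le w_0$. Then $m\le m_0$.
\end{lemma}

\begin{proof}
We first claim that there are $b_1,\ldots,b_{w_0}\in\cM$ with the following property.
\begin{enumerate}
\item[($*$)] Every $\tau_i$ and every coordinate of every $z_i$ is a quotient of two linear combinations of $1,b_1,\ldots,b_{w_0}$ with constant coefficients.
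\end{enumerate}
Consider a non-constant class of rank $r$, and let $\tau$ be one of its $\tau_i$. Then $\tau_i=(\alpha_i\tau+\beta_i)/(\gamma_i\tau+\delta_i)$ with integer coefficients, and multiplication by $\gamma_i\tau+\delta_i$ induces an isogeny to $E_{\lambda(\tau)}$. So the coordinates of the $(\gamma_i\tau+\delta_i)z_i$ lie in the $\QQ$-span of $1$, $\tau$, and $r$ further functions. In a constant class of rank $r$ the $\tau_i$ are constant, and the coordinates of the $z_i$ lie in the $\CC$-span of $1$ and $r$ further functions. The claim follows.

We now recall the differential equations for a germ $P=(Q_1,\ldots,Q_n)=\unif(\tau,z)$ above $\lambda$, with $z=(\zeta_1,\ldots,\zeta_n)$. Let $\omega\neq0$ be the period such that $dx/y$ pulls back to $\omega\,d\zeta$. If $\partial\lambda=0$, then
\begin{equation}\label{EqODE1}
\partial\omega=0,\qquad\partial(\omega\zeta_k)=\partial x(Q_k)/y(Q_k).
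\end{equation}
If $\partial\lambda\ne0$, then we put $L=4\lambda(1-\lambda)\frac{d^2}{d\lambda^2}+4(1-2\lambda)\frac{d}{d\lambda}-1$, and we have
\begin{equation}\label{EqODE2}
\partial\tau\neq0,\qquad L(\omega)=L(\omega\tau)=0,\qquad L(\omega\zeta_k)=\mu(Q_k).
\end{equation}
Here $\mu$ is Manin's map \cite{Manin}, a fixed rational function over $\QQ$ of $\lambda$, $x$, $y$, $dx/d\lambda$, and $d^2x/d\lambda^2$. In both systems the last right-hand side is read as $0$ if $2Q_k=0$.

Suppose that $(\omega',\tau',z')$ is any solution in $\cM$ of the system attached to $P$, with $\omega'\ne0$. Then $\tau$ and the $\zeta_k$ lie in $\CC(\tau',z')$. This is clear for \eqref{EqODE1}. For \eqref{EqODE2} it holds because $\omega$, $\omega\tau$, and $\omega\zeta_k-\omega'\zeta'_k$ lie in $\ker L=\CC\omega'+\CC\omega'\tau'$.

Assume that there are examples with $m$ arbitrarily large, and take a non-principal ultraproduct. We obtain a differential field, a variety $X$ of type $d$ over it, elements $b_1,\ldots,b_{w_0}$, and uncountably many non-constant points above distinct parameters. These points lie in $X^\circ$ by Lemma~\ref{LemClosed}. Each comes with a solution $(\omega',\tau',z')$ of its system that satisfies $\omega'\neq0$ and ($*$). Isogeny classes are countable. So for any $l$ we can select $l$ of the points in pairwise non-isogenous fibers.

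The data attached to these $l$ points, together with the $b_j$ and the coefficients of $X$, lie in a finitely generated differential field over $\QQ$. By Seidenberg's theorem \cite{Seid} this field embeds into the field of meromorphic functions on a disc. Constants map to complex numbers. After localizing at a suitable point of the disc, our points become non-constant germs in $X^\circ$, still in pairwise non-isogenous fibers. Thus their invariant $w$ is at least $l$.

By ($*$) and the remark above, their uniformizing coordinates lie in $\CC(b_1,\ldots,b_{w_0})$. So Lemma~\ref{LemAS} applies with $\rho=w_0+\nu^2$. This is a contradiction for large $l$.
\end{proof}

\section{An upper bound for Galois orbits}\label{SecCounting}

Let $M\ge\nu$. We call a tuple $(P_1,\ldots,P_M)$ of points of $\cE^n$ \textit{admissible} if
\begin{enumerate}
\item[(i)] the parameters $\lambda_i=\pi(P_i)$ are distinct;
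\item[(ii)] the space of forms vanishing at $\nu$ of the points does not depend on which $\nu$ points are chosen;
\item[(iii)] the zero set $X\subseteq\cE^n$ of this space satisfies $P_i\in X^\circ$ for all $i$.
\end{enumerate}
By Lemma~\ref{LemClosed}, admissibility is a constructible condition defined over $\QQ$.

Suppose that the $P_i$ are torsion points and that the $E_{\lambda_i}$ are pairwise isogenous. We write $N_{ij}$ for the least degree of an isogeny $E_{\lambda_i}\to E_{\lambda_j}$. The \textit{complexity} $T$ of the tuple is the maximum of the $N_{ij}$ and of the orders of the $P_i$.

\begin{proposition}\label{PropDegree}
There is $M_0=M_0(n,d)$ such that the following holds for all $M\ge M_0$ and $\epsilon>0$. An admissible $M$-tuple of torsion points in pairwise isogenous fibers, of complexity $T$, is defined over a number field of degree at most $c(n,d,M,\epsilon)T^\epsilon$.
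\end{proposition}

\begin{proof}
Let $m_0$ be given by Lemma~\ref{LemGerms} for $w_0=(\nu^2+1)(n+1)$, and put $M_0=m_0+\nu$.

Let $\cF\subseteq\HH$ be the closed standard fundamental domain for $\mathrm{SL}_2(\ZZ)$. Let $\cF_2$ be a union of six translates of $\cF$ that maps onto $Y(\CC)$, and put
\[
\Omega=\{(\tau,\alpha+\beta\tau) : \tau\in\cF_2,\ \alpha,\beta\in[0,1)^n\}.
\]
The restriction $\unif|_\Omega$ is surjective, and it is definable in $\RR_{\mathrm{an},\exp}$ by \cite{PS}. Let $Z$ be the definable set of all $\bigl((g_i,\alpha_i,\beta_i)_{i\le M},(\tau_i,z_i)_{i\le M}\bigr)$, with $g_i\in\mathrm{GL}_2^+(\RR)$, $\alpha_i,\beta_i\in\RR^n$, and $(\tau_i,z_i)\in\Omega$, such that
\[
\tau_i=g_i\tau_1,\qquad z_i=\alpha_i+\beta_i\tau_i,\qquad\text{and}\qquad(\unif(\tau_i,z_i))_{i\le M}\text{ is admissible.}
\]

Every conjugate of our tuple under $\mathrm{Aut}(\CC)$ is admissible of complexity $T$. By \cite[Lemma~5.2]{HP12} it gives a point of $Z$ whose first block of coordinates is rational of height $O(T^{10})$. Distinct conjugates give distinct second blocks.

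Suppose that there are more than $cT^\epsilon$ conjugates, with $c$ large. The semi-rational counting theorem \cite[Corollary~7.2]{HP16} then provides a real analytic path in $Z$ whose first block is semi-algebraic and whose second block is not constant. We extend its coordinates to holomorphic germs in the parameter $t$. The entries of $g_i,\alpha_i,\beta_i$ are algebraic over $\CC(t)$. The germs $P_i=\unif(\tau_i,z_i)$ form an admissible tuple over $\cK$, since this constructible condition holds for all real $t$ in an interval. Let $X$ be the associated variety; it is defined over $\cM$.

The $\tau_i$ and $z_i$ are algebraic over $\CC(t,\tau_1)$. So Lemma~\ref{LemAS} with $\rho=\nu^2+2$ gives $w(P_1,\ldots,P_M)\le w_0$. By Lemma~\ref{LemGerms}, at least $\nu$ of the $P_i$ are constant. Hence $X$ is defined over $\CC$ by (ii). Moreover some $\tau_i$ is constant, so $\tau_1=g_i^{-1}\tau_i$ is algebraic over $\CC(t)$. Now Lemma~\ref{LemAS} applies with $\rho=1$ and shows that all $P_i$ are constant. Thus all $(\tau_i,z_i)$ are constant, a contradiction.
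\end{proof}

\section{Two height inequalities}\label{SecHeights}

Let $K$ be a number field of degree $D$. In this section $v$ runs over all embeddings $K\to\CC_p$, for all $p\le\infty$, where $\CC_\infty=\CC$. We abbreviate $\int f=\frac1D\sum_vf(v)$. So the absolute logarithmic Weil height is $h(\alpha)=\int\log^+|\alpha|_v$. We put $\delta_v=1$ if $p\in\{2,\infty\}$, and $\delta_v=0$ otherwise. We denote by $\|t\|$ the distance from $t$ to the nearest integer. Recall that
\[
j(E_\lambda)=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2},\qquad\text{so}\qquad h(j(E_\lambda))=6h(\lambda)+O(1).
\]

\subsection{The poles of a torsion parameter}
For a non-zero polynomial $F$ over $K$ we define
\[
b_v(F)=\delta_v+\max_{f,f'}\log|f/f'|_v\ge0,
\]
where $f$ and $f'$ run over the non-zero coefficients of $F$.

\begin{proposition}\label{PropPoles}
For all $n,e\ge1$ there is $c_1=c_1(n,e)\ge1$ with the following property. Let $F$ be a non-zero polynomial over $K$ in $n+1$ variables, of degree at most $e$ in each. Let $P=(Q_1,\ldots,Q_n)\in\cE^n(K)$ be a torsion point above $\lambda$. Assume that $a\cdot P\ne0$ for all $a\in\ZZ^n$ with $0<|a|\le c_1$, and that $F(\lambda,x(Q_1),\ldots,x(Q_n))=0$. Then
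\[
h(\lambda)\le2\int\min\{\log^+|\lambda|_v,\,c_1b_v(F)\}+c_1 .
\]
\end{proposition}

\begin{proof}
Put $R=50(4e+1)^n$. The constant $c_1\ge2eR$ will be chosen large in terms of $n$ and $e$. Implied constants depend only on $n$ and $e$, and not on $c_1$. We write $u_v=\log^+|\lambda|_v$ and $b_v=b_v(F)$.

Suppose that $v$ is archimedean or that $|j(E_\lambda)|_v>1$. Then $E_\lambda(\CC_p)=\CC_p^\times/q_v^\ZZ$, where $q_v=e^{2\pi i\tau}$ with $\tau\in\cF$ in the first case, and $q_v$ is the Tate parameter in the second. Put $\ell_v=-\log|q_v|$. The map $w\mapsto\log|w|/\log|q_v|$ induces a homomorphism $t_v\colon E_\lambda(\CC_p)\to\RR/\ZZ$. For all other $v$ we put $\ell_v=0$ and $t_v=0$. Then $\int\ell_v\le6h(\lambda)+O(1)$.

\medskip
\noindent\textit{Step 1.} Let $Q\in E_\lambda(K)$ be a torsion point of order at least $R$. We show that
\begin{equation}\label{EqFejer}
\int_{\|t_v(Q)\|\le1/(2R)}\ell_v\le\frac{25}{R}h(\lambda)+O(1).
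\end{equation}
Let $B_2(t)=\sum_{m\ge1}\cos(2\pi mt)/(\pi m)^2$ be the periodic second Bernoulli polynomial. By the formulas in \cite[Theorems~VI.3.4, VI.4.1, and VI.4.2]{Sil}, the local N\'eron height at $v$ of a non-zero point $Q'$ is at least $\frac12B_2(t_v(Q'))\ell_v-O(\delta_v)$. The N\'eron--Tate height of $kQ$ vanishes. Hence
\[
\int B_2(kt_v(Q))\,\ell_v\le O(1)\qquad\text{for }1\le k<R.
\]
Let $\Phi(t)=\frac1R(\sin\pi Rt/\sin\pi t)^2\ge0$ be the Fej\'er kernel. Then
\[
\sum_{k=1}^{R-1}\Bigl(1-\frac kR\Bigr)B_2(kt)=\sum_{m\ge1}\frac{\Phi(mt)-1}{2\pi^2m^2}\ge\frac{\Phi(t)}{2\pi^2}-\frac1{12},
\]
and $\Phi(t)\ge4R/\pi^2$ if $\|t\|\le1/(2R)$. So the left-hand side of \eqref{EqFejer} is at most $\frac{\pi^4}{24R}\int\ell_v+O(1)$. As $\pi^4/4<25$, we obtain \eqref{EqFejer}.

\medskip
\noindent\textit{Step 2.} Let $v$ satisfy $u_v>c_1b_v$. Then $u_v>0$, and $u_v>c_1$ if $\delta_v=1$. So $\ell_v=2u_v+O(\delta_v)$, and $u_v\le\ell_v$. We show that
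\begin{equation}\label{EqTropical}
\|t_v(a\cdot P)\|\le\frac1{2R}\qquad\text{for some $a\in\ZZ^n$ with }0<|a|\le2e .
\end{equation}
This is clear if $\|2t_v(Q_k)\|\le1/(2R)$ for some $k$. So we may assume that each $s_k=\|t_v(Q_k)\|$ lies between $\frac1{4R}$ and $\frac12-\frac1{4R}$.

Write $q=q_v$. The function $x$ is an affine function of $\xi(w)=\sum_{m\in\ZZ}q^mw/(1-q^mw)^2$. At the points of order $2$ we have
\[
\xi(-1)=-\tfrac14+O(|q|),\qquad\xi(\pm q^{1/2})=\pm2q^{1/2}+O(|q|).
\]
As $u_v>c_1\delta_v$, the points with $x=0$ and $x=1$ are the two given by $\pm q^{1/2}$. One of $\pm Q_k$ is represented by some $w$ with $|w|=|q|^{s_k}$, and then $\xi(w)=w+O(|w|^2+|q/w|)$. For finite $v$ these error terms are to be read ultrametrically, with constant $1$. It follows that
\[
\log|x(Q_k)|_v=\log|wq^{-1/2}|+O(\delta_v)=(1-2s_k)u_v+O(\delta_v).
\]

The two largest terms of the vanishing sum $F(\lambda,x(Q_1),\ldots,x(Q_n))$ have the same absolute value, up to a factor $\exp O(\delta_v)$. So there is a non-zero integer vector $(m_0,\ldots,m_n)$, with entries at most $e$ in absolute value, such that
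\[
\Bigl|m_0+\sum_{k=1}^nm_k(1-2s_k)\Bigr|=O(b_v/u_v)=O(1/c_1).
\]
For large $c_1$ this is at most $1/(2R)$. Then $(m_1,\ldots,m_n)\ne0$ and $\|\sum2m_ks_k\|\le1/(2R)$. Since $t_v(Q_k)=\pm s_k$, we get \eqref{EqTropical} with $a_k=\pm2m_k$.

\medskip
\noindent\textit{Step 3.} There are fewer than $(4e+1)^n$ vectors $a$ as in \eqref{EqTropical}. For each of them $a\cdot P$ has order at least $R$, because $c_1\ge2eR$. Steps 1 and 2 therefore give
\[
\int_{u_v>c_1b_v}u_v\le\tfrac12h(\lambda)+O(1).
\]
At all other $v$ we have $u_v=\min\{u_v,c_1b_v\}$. As $h(\lambda)=\int u_v$, the proposition follows.
\end{proof}

\subsection{An isogeny estimate for three curves}
In the rest of this section, implied constants are absolute. The stable Faltings height $h_F$ of an elliptic curve satisfies $h_F(E)\le O(1+h(j(E)))$.

We need the following form of the Masser--W\"ustholz period theorem \cite[Th\'eor\`eme~1.3]{GR}. Let $(A,L)$ be a polarized abelian variety of dimension $g$ over $K\subseteq\CC$, and let $\omega\ne0$ be a period. Let $A_\omega$ be the smallest abelian subvariety of $A_\CC$ whose tangent space contains $\omega$. Then
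\begin{equation}\label{EqPeriod}
(\deg_LA_\omega)^{1/\dim A_\omega}\le c(g)\,D\,\|\omega\|_L^2\max\bigl\{1,h_F(A),\log(D\|\omega\|_L^2)\bigr\}.
\end{equation}
For two isogenous elliptic curves, Gaudron and R\'emond deduce from their period theorem an isogeny estimate that is quadratic in the height. We adapt their argument to three curves. What matters below is that the exponent becomes smaller than $2$.

\begin{lemma}\label{LemThree}
Let $E_1,E_2,E_3$ be elliptic curves over $K$, without complex multiplication and pairwise isogenous over $\overline K$. Let $N_{ij}$ be the least isogeny degrees, and let $H\ge2$ be an upper bound for the $h(j(E_i))$. Then
\[
(N_{12}N_{13}N_{23})^{1/4}\ll D(H+\log D).
\]
In particular $\min\{N_{12},N_{13},N_{23}\}\ll(DH)^{3/2}$.
\end{lemma}

\begin{proof}
Embed $K$ in $\CC$ and write $E_i(\CC)=\CC/\Lambda_i$, where the lattices $\Lambda_i$ span the same plane $V$ over $\QQ$. Choose bases $(\alpha_i,\beta_i)$ with $\tau_i=\beta_i/\alpha_i\in\cF$. The principal polarization of $E_i$ has Riemann form $\|z\|_i^2=|z|^2/\mathrm{covol}(\Lambda_i)$. So $\|\alpha_i\|_i^2=1/\im\tau_i$ and $\|\beta_i\|_i^2=|\tau_i|^2/\im\tau_i$. The maximum $B$ of these six numbers satisfies $1\le B\ll DH$. Choose positive integers $m_i,m_i'$ such that $m_i\|\alpha_i\|_i^2$ and $m_i'\|\beta_i\|_i^2$ lie in $[B,2B]$.

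We equip $A=E_1^2\times E_2^2\times E_3^2$ with the product polarization $L$ with weights $m_i,m'_i$. The period $\omega=(\alpha_i,\beta_i)_{i\le3}$ satisfies $\|\omega\|_L^2\le12B$. Consider the injective map
\[
\iota\colon\End_\RR(\CC)\to\CC^6,\qquad f\mapsto(f(\alpha_i),f(\beta_i))_{i\le3}.
\]
Its image is a complex subspace, and it is spanned over $\RR$ by $\iota(\End_\QQ V)\subseteq V^6$. So it is the tangent space of an abelian surface $A'\subseteq A_\CC$, and $A'\to E_1^2$ is an isogeny. The period $\omega=\iota(\mathrm{id})$ maps to $(\alpha_1,\beta_1)$. This vector is not tangent to an elliptic curve in $E_1^2$, as $\End(E_1)=\ZZ$. Hence $A_\omega=A'$.

The period lattice of $A'$ is $\iota(\cO)$, where $\cO=\bigcap_i\End_\ZZ(\Lambda_i)$, and $\deg_LA'$ is twice its covolume. We have $\|\iota(f)\|_L^2\ge m_1\|f(\alpha_1)\|_1^2+m'_1\|f(\beta_1)\|_1^2$. For the quadratic form on the right, $\End_\ZZ(\Lambda_1)$ has covolume
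\[
m_1m_1'\ge B^2(\im\tau_1)^2/|\tau_1|^2\ge\tfrac34B^2 .
\]
Thus $\deg_LA'\ge B^2[\End_\ZZ(\Lambda_1):\cO]$, and \eqref{EqPeriod} yields
\[
[\End_\ZZ(\Lambda_1):\cO]^{1/2}\ll D(H+\log D).
\]

It remains to show that this index equals $(N_{12}N_{13}N_{23})^{1/2}$. Fix a prime $p$. The three lattices span a tripod in the Bruhat--Tits tree of $V\otimes\QQ_p$, with legs of lengths $r_1,r_2,r_3\ge0$. We have $\mathrm{ord}_pN_{ij}=r_i+r_j$. The center of the tripod is the class of a lattice $\Lambda=\ZZ_pe_1+\ZZ_pe_2$, with a basis such that the $\Lambda_i\otimes\ZZ_p$ are homothetic to
\[
\ZZ_pe_1+p^{r_1}\Lambda,\qquad\ZZ_pe_2+p^{r_2}\Lambda,\qquad\ZZ_p(e_1+e_2)+p^{r_3}\Lambda .
\]
The first two add up to $\Lambda$. So $\cO\otimes\ZZ_p$ consists of the matrices $(f_{kl})\in\End(\Lambda)$ with
\[
p^{r_1}\mid f_{21},\qquad p^{r_2}\mid f_{12},\qquad p^{r_3}\mid f_{11}+f_{12}-f_{21}-f_{22}.
\]
Its index in $\End(\Lambda)$ is $p^{r_1+r_2+r_3}$. Its index in $\End(\Lambda_1\otimes\ZZ_p)$ is the same, because conjugate orders have the same Haar measure.
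\end{proof}

\subsection{Common poles of isogenous curves}

\begin{proposition}\label{PropCommon}
Let $E_1,E_2$ be elliptic curves over $K$, without complex multiplication and isogenous over $\overline K$. Let $N$ be the least isogeny degree, and let $H\ge2$ be an upper bound for $h(j(E_1))$. Then
\[
\int\min\{\log^+|j(E_1)|_v,\ \log^+|j(E_2)|_v\}\ll N^{-1/3}H+N^{1/2}.
\]
\end{proposition}

\begin{proof}
The isogeny $\varphi\colon E_1\to E_2$ of degree $N$ is cyclic and unique up to sign. So for each $a\mid N$ the subgroup of order $a$ of $\ker\varphi$ is Galois stable, and the quotient $E^{(a)}$ of $E_1$ by this subgroup is defined over $K$. Pazuki \cite{Paz} proved that
\begin{equation}\label{EqPazuki}
|h(j(E))-h(j(E'))|\le12\log\deg\psi+10
\end{equation}
for every isogeny $\psi\colon E\to E'$ over $\overline\QQ$. Hence $h(j(E^{(a)}))\ll H+\log N$. Write $U_v(E)=\log^+|j(E)|_v$. As $N$ has $O(N^{1/6})$ divisors, it suffices to show that
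\begin{equation}\label{EqLocalMin}
\min\{U_v(E_1),U_v(E_2)\}\le N^{-1/2}\sum_{a\mid N}U_v(E^{(a)})+O(N^{1/2}\delta_v)\qquad\text{for all }v.
\end{equation}

Let $v$ be finite. We may assume that $E_1$ is a Tate curve over $\CC_p$, with parameter $q$. Let $a$ be the order of the intersection of $\ker\varphi$ with the group of roots of unity, and put $b=N/a$. Then $E^{(a)}$ has Tate parameter $q^a$, and the Tate parameter of $E_2$ is a $b$-th root of $q^a$. So $U_v(E^{(a)})=aU_v(E_1)=bU_v(E_2)$. As $\max\{a,b\}\ge N^{1/2}$, we get \eqref{EqLocalMin}.

Let $v$ be archimedean. We have $\log^+|j(\tau)|=2\pi\im\tau+O(1)$ for $\im\tau\ge\sqrt3/2$. Let $\tau_1,\tau_2\in\cF$ correspond to $E_1,E_2$. Then $\tau_2=(a\tau_1+a')/(c\tau_1+b)$ for a primitive integer matrix of determinant $N$. If $c\neq0$, then $\im\tau_1\im\tau_2\le N$, and the minimum is $O(N^{1/2})$. If $c=0$, then we may assume $a,b>0$, and $ab=N$. The lattice $\ZZ+a\tau_1\ZZ$ lies between $b\ZZ+(a\tau_1+a')\ZZ$ and $\ZZ+\tau_1\ZZ$, so it defines one of the curves on the right of \eqref{EqLocalMin}. We conclude as before from $\im(a\tau_1)=a\im\tau_1=b\im\tau_2$.
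\end{proof}

\section{Completion of the proof of Theorem~\ref{ThmIsolated}}

Suppose that the theorem is false. Then it fails for irreducible varieties, since an isolated point of $X$ is isolated on each component through it. Choose $n$ minimal, and then $r$ minimal, such that it fails for irreducible subvarieties of $\cE^n$ of dimension $r$ and some $d$. Clearly $n,r\ge1$.

So we have a sequence of irreducible $X\subseteq\cE^n$, of dimension $r$ and degree at most $d$, and of isogeny classes $I$, with $\#\pi(\Sigma)\to\infty$. Here $\Sigma$ is the set of torsion points of $X^\circ$ above $I$. We omit the index of the sequence from the notation. We may assume $X^\circ\ne\emptyset$, and so $X\neq\cE^n$. The minimality of $r$ gives the following.
\begin{enumerate}
\item[(A)] If $X'\subsetneq X$ is closed, then $\#\pi(\Sigma\cap X')$ is bounded in terms of $n$ and $\deg X'$.
\end{enumerate}
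The minimality of $n$ gives a second property.
\begin{enumerate}
\item[(B)] For fixed $a\in\ZZ^n\setminus\{0\}$, only finitely many terms $X$ of the sequence lie in the subgroup scheme $G=\{P : a\cdot P=0\}$.
\end{enumerate}
To see this, suppose $X\subseteq G$. Forgetting a coordinate with $a_k\ne0$ defines a finite \'etale homomorphism $p\colon G\to\cE^{n-1}$. Let $W\subseteq p(X)$ be a horizontal torsion coset, or a positive dimensional coset of a fiber. All components of $p^{-1}(W)$ are of the same kind and map onto $W$, and one of them lies in $X$ for reasons of dimension. Hence $p(X)\setminus p(X)^\circ\subseteq p(X\setminus X^\circ)$. By Lemma~\ref{LemClosed}, the set $X'=X\cap p^{-1}(p(X\setminus X^\circ))$ is a proper closed subset of $X$ whose degree is bounded along the sequence. The points of $\Sigma\setminus X'$ map to torsion points of $p(X)^\circ$. So (A) and the theorem for $n-1$ bound $\#\pi(\Sigma)$. This proves (B).

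\subsection{Choice of the points}
Since $\dim X\le n$, there is $e=e(n,d)$ such that the functions $\lambda,x(Q_1),\ldots,x(Q_n)$ satisfy on $X$ a non-trivial polynomial relation of degree at most $e$ in each variable. Let $c_1=c_1(n,e)$ be as in Proposition~\ref{PropPoles}. We fix an integer $M\ge M_0(n,d)$, which will be taken large in terms of $n$ and $d$.

Let $N_0\ge1$. For $X$ far enough in the sequence we can choose $P_1,\ldots,P_M\in\Sigma$ such that
\begin{enumerate}
\item[(i)] $N_{ij}>N_0$ for all $i\neq j$;
\item[(ii)] $a\cdot P_i\ne0$ for all $i$ and all $a$ with $0<|a|\le c_1$;
\item[(iii)] every form that vanishes at $\nu$ of the points vanishes on $X$.
\end{enumerate}
Indeed, we choose the points one at a time. Condition (i) excludes a number of parameters that is bounded in terms of $M$ and $N_0$. By (B), condition (ii) excludes a proper closed subset of $X$ of bounded degree. For (iii), consider each subset of the points already chosen. If some form vanishes on this subset but not on $X$, we pick one such form and avoid its zeros. By (A) there is always a point of $\Sigma$ left. Along any $\nu$ of the points, the dimension of the space of vanishing forms then drops at each step, until only forms vanishing on $X$ remain. This gives (iii).

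The tuple $(P_1,\ldots,P_M)$ is admissible. We let $N_0\to\infty$ and obtain a sequence of such tuples with $\min_{i\ne j}N_{ij}\to\infty$. The notation $o(\cdot)$ below refers to this sequence.

\subsection{The height is large}
Let $T$ be the complexity of the tuple, so $T\to\infty$. By Proposition~\ref{PropDegree} the tuple is defined over a number field $K$ of degree $D=T^{o(1)}$. Put
\[
\lambda_i=\pi(P_i),\qquad j_i=j(E_{\lambda_i}),\qquad H=\max\{2,h(j_1),\ldots,h(j_M)\}.
\]
The $N_{ij}$ are bounded polynomially in $D$ and $H$ by \cite[Th\'eor\`eme~1.4]{GR}. So are the orders of the torsion subgroups of the $E_{\lambda_i}(K)$, by Masser \cite{Masser}; see also \cite{David}. Hence $T\ll(DH)^\kappa$ for an absolute constant $\kappa$. It follows that
\begin{equation}\label{EqRegime}
H\to\infty,\qquad D=H^{o(1)},\qquad\log T=o(H).
\end{equation}

The curves $E_{\lambda_i}$ eventually do not have complex multiplication. Indeed, a singular modulus of discriminant $\Delta$ has height $O(|\Delta|^{1/2})$, and it has degree $\gg|\Delta|^{1/3}$ by Siegel's theorem. This would give $H\ll D^{3/2}$. Moreover, \eqref{EqPazuki} and \eqref{EqRegime} show that
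\begin{equation}\label{EqEqualHeights}
h(\lambda_i)=\bigl(\tfrac16+o(1)\bigr)H\qquad\text{for all }i.
\end{equation}

\subsection{Comparison of the two inequalities}
Consider the polynomials of degree at most $e$ in each of $n+1$ variables that vanish at $(\lambda,x(Q_1),\ldots,x(Q_n))$ for each of the $M$ points. They are the solutions of a homogeneous linear system over $K$ in $(e+1)^{n+1}$ unknowns. By the choice of $e$ there is a non-zero solution. The $x$-coordinate of a non-zero torsion point of $E_\lambda$ has height $O(1+h(\lambda))$ by \cite{Zimmer}. So Cramer's rule gives a non-zero solution $F$ over $K$ with
\begin{equation}\label{EqHeightF}
\int b_v(F)\le c_2H .
\end{equation}
Here $c_2$ depends only on $n$ and $e$. It does not depend on $M$, because the determinants involved have size at most $(e+1)^{n+1}$.

Write $u_{i,v}=\log^+|\lambda_i|_v$, and note that $u_{i,v}\le\log^+|j_i|_v+O(\delta_v)$. Let $i,k,l$ be distinct indices, and let $N$ be the least of $N_{ik},N_{il},N_{kl}$. Then $N\to\infty$, and $N\ll(DH)^{3/2}$ by Lemma~\ref{LemThree}. We apply Proposition~\ref{PropCommon} to the pair that realizes $N$ and use \eqref{EqRegime}. This gives
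\begin{equation}\label{EqTriple}
\int\min\{u_{i,v},u_{k,v},u_{l,v}\}\ll N^{-1/3}H+(DH)^{3/4}=o(H).
\end{equation}

At each $v$, all but two of the $u_{i,v}$ are at most the third largest one. Therefore
\[
\sum_{i=1}^M\min\{u_{i,v},c_1b_v(F)\}\le2c_1b_v(F)+M\sum_{i<k<l}\min\{u_{i,v},u_{k,v},u_{l,v}\}.
\]
By condition (ii), Proposition~\ref{PropPoles} applies to $F$ and to each $P_i$. We sum over $i$ and use \eqref{EqEqualHeights}, \eqref{EqHeightF}, and \eqref{EqTriple} to find
\[
\Bigl(\frac M6+o(1)\Bigr)H=\sum_{i=1}^Mh(\lambda_i)\le4c_1c_2H+o(H).
\]
This is a contradiction if $M>24c_1c_2$. Hence Theorem~\ref{ThmIsolated} holds, and with it Theorem~\ref{MainThm} and Corollary~\ref{MainCor}. \qed

\end{document}
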